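\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{restateA}{Theorem \ref{t:interior}}
\newtheorem*{restateB}{Theorem \ref{t:upper}}
\newtheorem*{restateC}{Theorem \ref{t:lower}}
\newtheorem*{restateD}{Corollary \ref{c:classification}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}
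\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\dP}{\dim_{\mathrm P}}
\newcommand{\dT}{\dim_{\mathrm T}}
\newcommand{\dB}{\overline{\dim}_{\mathrm B}}

\title[Large projections and sumsets of minimal dimension]{Compact sets with large projections and iterated sumsets of minimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balka, Elekes, Kiss, Nagy and Po\'or found a compact set $K\subseteq\R^d$ such that $K+K$ is nowhere dense, although every projection of $K$ to a hyperplane has interior points. We show that all the $\ell$-fold sumsets $\ell K$ can simultaneously have box dimension $d-1$, the least possible value.

We also solve their problem on full projections. Among the compact sets $K\subseteq[0,1]^d$ meeting every $k$-dimensional affine subspace that meets the cube, the least dimension of $\ell K$ is $\min\{d,\ell(d-k-1)+1\}$, and one set attains it for all $\ell$. The cube may be replaced by any convex polytope with non-empty interior.

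Consequently, $\ell K$ can be nowhere dense if and only if $k>\frac{\ell-1}{\ell}(d-1)$, and in this case $K$ can be chosen to be self-similar.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A set whose projections are all large is spread out in every direction, so one may expect a few additions of the set to itself to produce interior points. Banakh, Jab\l{}o\'nska and Jab\l{}o\'nski \cite{BJJ} proved this for continua, and asked what happens for general compact sets in the plane. Balka, Elekes, Kiss, Nagy and Po\'or \cite[Theorem 5.1]{BEKNP} answered with a random construction: for every $d\ge2$ there is a compact $K\subseteq\R^d$ such that $K+K$ is nowhere dense, while each projection of $K$ to a hyperplane has non-empty interior. Their theorem concerns two summands, and does not bound the measure or the dimension of $K+K$. This leads to the following problem, where $\ell K=K+\dots+K$ with $\ell$ terms.

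\begin{question}
How small can the sumsets $\ell K$ be if all the projections of $K$ are large?
\end{question}

Our first main result shows that the sumsets need not have larger dimension than the projections. The case $k=1$ strengthens the theorem just quoted. We call a $k$-dimensional affine subspace a \emph{$k$-flat}, and write $\dH$, $\dP$, $\dB$ and $\dT$ for the Hausdorff, packing, upper box and topological dimensions.

\begin{restateA}
Let $1\le k<d$. There is a compact set $K\subseteq[0,1]^d$ whose projection to every $(d-k)$-dimensional subspace has non-empty interior, such that
\[\dH \ell K=\dB\, \ell K=d-k\quad\text{for every }\ell\ge1.\]
Moreover, $K$ lies in a $\sigma$-compact $\Q$-linear subspace $G$ of $\R^d$ such that $\dH G=\dP G=d-k$ and $G\cap V$ is dense in $V$ for every $k$-flat $V$.
\end{restateA}

The problem changes if $K$ has to lie in the cube and have exactly the same $(d-k)$-dimensional projections as the cube. The following notion is from \cite{BEKNP}.

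\begin{definition}
An \emph{$(\ell,k,d)$-set} is a compact set $K\subseteq[0,1]^d$ such that every $k$-flat meeting $[0,1]^d$ meets $K$, and $\ell K$ is nowhere dense.
\end{definition}

It was proved in \cite[Theorem 8.1]{BEKNP} that such a set can exist only if $k>\frac{\ell-1}{\ell}(d-1)$. The converse was obtained there for $\ell=2$, for $\ell\in\{d-1,d\}$, and for some further triples by two constructions that raise the dimension. No example with $\ell>d$ was found, and the triples $(3,1,2)$ and $(3,3,5)$ were singled out as the first open cases. We know of no later progress on these problems.

Our next two results determine the least dimension of $\ell K$ in all cases. In both of them $P\subseteq\R^d$ is a convex polytope with non-empty interior, $1\le k<d$, and $m=d-k-1$.

\begin{restateB}
There is a compact set $K\subseteq P$ that meets every $k$-flat meeting $P$, such that for every $\ell\ge1$ with $\ell m+1<d$ we have $\dB\,\ell K\le\ell m+1$ and $\dT\ell K\le\ell m$.
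\end{restateB}

\begin{restateC}
Suppose that a compact set $K\subseteq P$ meets every $k$-flat meeting $P$, and let $\ell\ge1$. If $\ell m+1<d$, then $\dH\ell K\ge\ell m+1$ and $\dT\ell K\ge\ell m$. Otherwise $\ell K$ has non-empty interior.
\end{restateC}

For the cube, the last assertion is the non-existence theorem of \cite{BEKNP}, and we prove the lower bounds by adapting its proof. A bound on the box dimension also allows us to pass to self-similar sets, which gives the complete classification.

\begin{restateD}
For $\ell\ge2$ and $1\le k<d$ the following are equivalent:
\begin{enumerate}
\item $k>\frac{\ell-1}{\ell}(d-1)$,
\item there is an $(\ell,k,d)$-set,
\item there is a self-similar $(\ell,k,d)$-set satisfying the open set condition.
\end{enumerate}
\end{restateD}

Together with Corollary \ref{c:cantor}, this answers all five questions in \cite[Section 11]{BEKNP} affirmatively. There are $(3,1,2)$-sets and $(3,3,5)$-sets. A single set can be an $(\ell,1,2)$-set for every $\ell$, and its sumsets can be Cantor sets. Finally, self-similar examples exist whenever any example does.

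\bigskip
Our construction is deterministic. At the $i$th of a rapidly decreasing sequence of scales, we require the projection of a point to a $k$-dimensional subspace $H_i$ to be close to a lattice. Such conditions survive addition, but a flat which is not transversal to $H_i$ may be unable to satisfy the $i$th one. We therefore choose the $H_i$ so that each $k$-flat is almost degenerate for only boundedly many of them, and we allow every point that many exceptions. A sum of $\ell$ points still has boundedly many exceptions, and these do not affect the dimension.

The ingredients have precedents. Small subgroups of $\R$ defined by conditions at lacunary scales go back to Erd\H{o}s and Volkmann \cite{EV}, and the dimensions of iterated sumsets in $\R$ were studied by Schmeling and Shmerkin \cite{SS}. Allowing a few exceptional coordinates is reminiscent of the constructions of K\v{r}\'{\i}\v{z} \cite{Kriz} and Ruzsa \cite{Ruzsa}. Our choice of the $H_i$ is a quantitative real version of the rank-preserving matrices of Gabizon and Raz \cite{GR}. For recent work on small groups $A\subseteq\R$ such that $A\times A$ has a surjective projection, see \cite{YYZ,Yu}.

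The basic construction occupies Sections \ref{s:transversal} and \ref{s:lattice}, and Theorem \ref{t:interior} is derived in Section \ref{s:interior}. Full projections are treated in Sections \ref{s:full} and \ref{s:lower}, and self-similar sets in Section \ref{s:self}. Section \ref{s:open} contains remarks and questions. Numbered references to \cite{BEKNP}, \cite{BJJ} and \cite{FW} follow the arXiv versions.

\section{Preliminaries}

Throughout, $1\le k<d$ are fixed integers and $m=d-k-1$. We write $\lambda\cdot X$ for a dilate of $X$, to distinguish it from the sumset $\ell X$, and we put $0X=\{0\}$. The closed Euclidean ball is $B(x,r)$, and $X(r)=X+B(0,r)$. The orthogonal projection to a subspace $Z$ is $\pr_Z$. A set meets every $k$-flat that meets $X$ if and only if its projection to each $(d-k)$-dimensional subspace contains that of $X$.

Let $\cN(X,\delta)$ be the least number of closed balls of radius $\delta$ that cover $X$. We will use the following standard estimates without further mention.

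\begin{fact}
We have $\cN(X+Y,2\delta)\le\cN(X,\delta)\,\cN(Y,\delta)$. If $r\ge\delta$, then a ball of radius $r$ in a $j$-flat can be covered by $C_d(r/\delta)^j$ balls of radius $\delta$. In particular, $\cN(X,\delta)\le C_d(r/\delta)^d\cN(X,r)$.
\end{fact}

Recall that $\dH\le\dP\le\dB$, and that the first two are stable under countable unions. We also need three facts about separable metric spaces, see \cite{Eng}. A totally disconnected compact space is zero-dimensional. We have $\dT(X\times\R^u)\le\dT X+u$ for non-empty $X$. Finally, a countable union of $\sigma$-compact sets of topological dimension at most $u$ has topological dimension at most $u$.

\begin{lemma}\label{l:plusU}
Suppose that the projection of $X\subseteq\R^d$ to every $(d-k)$-dimensional subspace has non-empty interior. If $U$ is a linear subspace of dimension $u\le k$, then $\dH(X+U)\ge d-k+u$. If $u=k$, then $X+U$ has non-empty interior.
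\end{lemma}

\begin{proof}
Take a $(d-k)$-dimensional subspace $Z\subseteq U^\perp$. The projection to $Z\oplus U$ maps $X+U$ onto $\pr_Z(X)+U$, which has non-empty interior in $Z\oplus U$. Projections do not increase Hausdorff dimension, and for $u=k$ this projection is the identity.
\end{proof}

\section{Transversal subspaces}\label{s:transversal}

We need a sequence of subspaces such that every $k$-flat is transversal to the fibres of almost all the corresponding projections, with a polynomial bound. Put $D=2^d$.

\begin{lemma}\label{l:transversal}
There are $c\in(0,1]$ and $k$-dimensional linear subspaces $H_1,H_2,\dots$ of $\R^d$ with the following property. For every $k$-dimensional linear subspace $W$, all but at most $D$ indices $i$ satisfy
\begin{equation}\label{e:good}
|\pr_{H_i}w|\ge c\,i^{-2D}|w|\quad\text{for all }w\in W.
\end{equation}
\end{lemma}

\begin{proof}
Let $A(t)$ be the $k\times d$ matrix with entries
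\[A(t)_{rj}=j^{r-1}t^{2^{j-1}}\qquad(1\le r\le k,\ 1\le j\le d).\]
For a $k$-element set $I\subseteq\{1,\dots,d\}$, the minor of $A(t)$ with columns in $I$ is $v_It^{e(I)}$. Here $v_I\neq0$ is a Vandermonde determinant and $e(I)=\sum_{j\in I}2^{j-1}<D$. Hence the row space $H_i$ of $A(1/i)$ is $k$-dimensional.

Let $M$ be a $d\times k$ matrix whose columns form an orthonormal basis of $W$, and let $M_I$ be its submatrix with rows in $I$. By the Cauchy--Binet formula,
\[g(t):=\det(A(t)M)=\sum_I v_I\det(M_I)\,t^{e(I)}.\]
The exponents $e(I)$ are distinct and some $\det M_I$ is non-zero, so $g$ is a non-zero polynomial of degree less than $D$. The possible matrices $M$ form a compact set, hence $\max_{[0,1]}|g|\ge c_1$ for some $c_1>0$ independent of $W$.

The open discs $\{z\in\mathbb C:|z-1/i|<1/(4i^2)\}$ are pairwise disjoint, since for $i<j$
\[\frac1i-\frac1j\ge\frac1{2i^2}\ge\frac1{4i^2}+\frac1{4j^2}.\]
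So for all but at most $D$ indices $i$, the $i$th disc contains no root of $g$. Fix such an $i$. For every root $z$ and every $t\in[0,1]$,
\[|t-z|\le1+|1/i-z|\le5i^2|1/i-z|.\]
Multiplying over the roots gives $c_1\le(5i^2)^D|g(1/i)|$.

Let $\alpha$ be an upper bound for the operator norms of $A(t)$, $t\in[0,1]$. The $k$ singular values of $A(1/i)M$ are at most $\alpha$, and their product is $|g(1/i)|$. Thus each of them is at least $\alpha^{1-k}|g(1/i)|$. As $A(1/i)$ vanishes on $H_i^\perp$, every $w\in W$ satisfies
\[\alpha|\pr_{H_i}w|\ge|A(1/i)w|\ge\alpha^{1-k}c_1(5i^2)^{-D}|w|.\qedhere\]
\end{proof}

\section{Lattice conditions with few exceptions}\label{s:lattice}

Fix $c$ and $H_i$ as in Lemma \ref{l:transversal}. For $i\ge1$ put
\[\gamma_i=c\,i^{-2D},\qquad\rho_i=2^{-i^2}.\]
Let $\Lambda_i\subseteq H_i$ be the lattice generated by an orthogonal basis of $H_i$ whose vectors have length $\gamma_i\rho_i/\sqrt k$. Then every point of $H_i$ is within distance $\gamma_i\rho_i/2$ of $\Lambda_i$. Define
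\[f_i(y)=\frac{\dist(\pr_{H_i}y,\Lambda_i)}{\rho_{i+1}}\qquad(y\in\R^d).\]
The functions $f_i$ are continuous, even and subadditive.

\begin{definition}
For $n\ge0$ let $E_n$ be the set of those $y\in\R^d$ for which there are at most $D$ indices $i\ge1$ with $i^2\ge n$ and $f_i(y)>1$.
\end{definition}

Clearly $0\in E_0\subseteq E_1\subseteq\cdots$ and $E_n=-E_n$. Each $E_n$ is closed, because $y\notin E_n$ is witnessed by $D+1$ strict inequalities. The next two propositions show that $E_n$ meets all $k$-flats and has small sumsets.

\begin{proposition}\label{p:hit}
If $V$ is a $k$-flat, $p\in V$ and $n\ge0$, then $V\cap E_n\cap B(p,2^{-n})\neq\emptyset$.
\end{proposition}

\begin{proof}
Let $W=V-p$, and call $i$ \emph{good} if \eqref{e:good} holds. Let $a$ be the least positive integer with $a^2\ge n$. Starting from $p_a=p$, we define points $p_i\in V$ for $i\ge a$.

If $i$ is not good, put $p_{i+1}=p_i$. If $i$ is good, then $\pr_{H_i}$ maps $W$ bijectively onto $H_i$, and its inverse has norm at most $1/\gamma_i$. So we can choose $p_{i+1}\in V$ with
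\[\pr_{H_i}p_{i+1}\in\Lambda_i\quad\text{and}\quad|p_{i+1}-p_i|\le\rho_i/2.\]
The sequence converges to some $y\in V$, and $|y-p_i|\le\sum_{j\ge i}\rho_j/2\le\rho_i$. In particular, $|y-p|\le\rho_a\le2^{-n}$. For every good $i\ge a$ we have
\[\dist(\pr_{H_i}y,\Lambda_i)\le|y-p_{i+1}|\le\rho_{i+1},\]
that is, $f_i(y)\le1$. At most $D$ indices are not good, so $y\in E_n$.
\end{proof}

\begin{proposition}\label{p:cover}
For every $\ell\ge1$ and $\varepsilon>0$ there is a constant $C$ such that for all integers $0\le n\le N$ and all $x\in\R^d$,
\[\cN\big(B(x,2^{-n})\cap\ell E_n,\,2^{-N}\big)\le C\,2^{\varepsilon N}\,2^{(d-k)(N-n)}.\]
\end{proposition}

\begin{proof}
Until the last line, constants depend only on $\ell$, $k$ and $d$. Let $a$ and $b$ be the least positive integers with $a^2\ge n$ and $b^2\ge N$. Then $a\le b\le\sqrt N+1$.

By subadditivity, a point $y\in\ell E_n$ satisfies $f_i(y)\le\ell$ for all but at most $\ell D$ indices $i\ge a$. Therefore $B(x,2^{-n})\cap\ell E_n$ is covered by the sets
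\[Y_J=\{y\in B(x,2^{-n}):f_i(y)\le\ell\text{ for all }i\in\{a,\dots,b-1\}\setminus J\},\]
where $J\subseteq\{a,\dots,b-1\}$ and $|J|\le\ell D$. There are at most $2^b$ such sets. Fix $J$, and put $\nu_i=\cN(Y_J,\rho_i)$.

Since $(a-1)^2\le n$, we have $2^{-n}/\rho_a\le4^b$, so $\nu_a\le C4^{bd}$. Now let $a\le i<b$, and note that $\rho_i/\rho_{i+1}=2^{2i+1}\le4^b$. If $i\in J$, we use the trivial bound
\begin{equation}\label{e:badstep}
\nu_{i+1}\le C(\rho_i/\rho_{i+1})^d\nu_i\le C4^{bk}(\rho_i/\rho_{i+1})^{d-k}\nu_i.
\end{equation}

Suppose that $i\notin J$, and consider a ball $B(z,\rho_i)$. If $y\in Y_J\cap B(z,\rho_i)$, then $\pr_{H_i}y$ is within distance $\ell\rho_{i+1}$ of a point
\[\lambda\in\Lambda_i\cap B(\pr_{H_i}z,(\ell+1)\rho_i).\]
There are at most $C\gamma_i^{-k}\le Cb^{2Dk}$ such lattice points. The points $y$ belonging to a given $\lambda$ lie in the sum of a ball of radius $\ell\rho_{i+1}$ in $H_i$ and a ball of radius $\rho_i$ in $H_i^\perp$. This sum can be covered by $C(\rho_i/\rho_{i+1})^{d-k}$ balls of radius $\rho_{i+1}$. Hence
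\begin{equation}\label{e:goodstep}
\nu_{i+1}\le Cb^{2Dk}(\rho_i/\rho_{i+1})^{d-k}\nu_i.
\end{equation}

We use \eqref{e:badstep} at most $\ell D$ times and \eqref{e:goodstep} at most $b$ times, so
\[\nu_b\le2^{Cb\log(b+1)}(\rho_a/\rho_b)^{d-k}.\]
Here $\rho_b\le2^{-N}$ and $\rho_a/\rho_b=2^{b^2-a^2}\le4^b\,2^{N-n}$. Summing over $J$ yields
\begin{equation}\label{e:quant}
\cN\big(B(x,2^{-n})\cap\ell E_n,\,2^{-N}\big)\le2^{Cb\log(b+1)}\,2^{(d-k)(N-n)}.
\end{equation}
As $b\le\sqrt N+1$, the first factor is $O_\varepsilon(2^{\varepsilon N})$.
\end{proof}

\section{Projections with non-empty interior}\label{s:interior}

\begin{theorem}\label{t:interior}
Let $1\le k<d$. There is a compact set $K\subseteq[0,1]^d$ whose projection to every $(d-k)$-dimensional subspace has non-empty interior, such that
\[\dH \ell K=\dB\, \ell K=d-k\quad\text{for every }\ell\ge1.\]
Moreover, $K$ lies in a $\sigma$-compact $\Q$-linear subspace $G$ of $\R^d$ such that $\dH G=\dP G=d-k$ and $G\cap V$ is dense in $V$ for every $k$-flat $V$.
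\end{theorem}

\begin{proof}
Let $K=E_2\cap[0,1]^d$. By Proposition \ref{p:hit}, $K$ meets every $k$-flat that meets $[\frac14,\frac34]^d$. So its $(d-k)$-dimensional projections have non-empty interior. Since $\ell K$ contains a translate of $K$, we get $\dH\ell K\ge d-k$. On the other hand, Proposition \ref{p:cover} shows that every bounded subset of every $\ell E_n$ has upper box dimension at most $d-k$. This applies to $\ell K$.

The sets $E_n$ are symmetric and increasing, so the $\Q$-linear span of their union is
\begin{equation}\label{e:G}
G=\bigcup_{n,\ell,q,R\ge1}\tfrac1q\cdot\ell\big(E_n\cap B(0,R)\big),
\end{equation}
where all indices are integers. This is a countable union of compact sets of upper box dimension at most $d-k$, and it contains $K$. Thus $\dH G=\dP G=d-k$. The density statement follows from Proposition \ref{p:hit}.
\end{proof}

From now on $G$ denotes the group \eqref{e:G}. The following lemma is needed only for the statements about topological dimension. Its proof uses \cite[Theorem 3]{BJJ}: if the affine hull of a continuum $\Gamma\subseteq\R^j$ is $\R^j$, then $j\Gamma$ has non-empty interior.

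\begin{lemma}\label{l:top}
If $U$ is a linear subspace of dimension $u<k$, then $\dT(G+U)\le u$.
\end{lemma}

\begin{proof}
Let $G'=\pr_{U^\perp}G$. This is a $\sigma$-compact group, and $G+U=G'+U$ is homeomorphic to $G'\times\R^u$. It therefore suffices to show that $G'$ contains no continuum with more than one point.

Suppose that $\Gamma\subseteq G'$ is such a continuum. Translating it, we may assume that $0\in\Gamma$. Apply the theorem quoted above in the linear span $Z$ of $\Gamma$. It shows that the group $G'$ contains a non-empty open subset of $Z$, hence all of $Z$. So the group $G+U$ contains a linear subspace $U'\supseteq U$ of dimension $u+1\le k$, and then it contains $G+U'$. Lemma \ref{l:plusU} gives $\dH(G+U)\ge d-k+u+1$. But by \eqref{e:G}, $G+U$ is a countable union of sets of upper box dimension at most $d-k+u$, a contradiction.
\end{proof}

\section{Constructions with full projections}\label{s:full}

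In this section and the next, $P\subseteq\R^d$ is a convex polytope with non-empty interior. Let $S$ be its \emph{$m$-skeleton}, the union of its closed faces of dimension at most $m=d-k-1$. We will see that a subset of $P$ with full projections has to contain $S$, while all its other points can be taken from $G$.

\begin{lemma}\label{l:skeleton}
The skeleton has the following properties.
\begin{enumerate}
\item Every $(k+1)$-flat that meets $P$ meets $S$.
\item Every $k$-flat that meets $P$ but not $\interior P$ meets $S$.
\item For every $p\in S$ there is a $k$-flat $V$ with $V\cap P=\{p\}$.
\item For every $j\ge0$, the sumset $jS$ contains a convex set of dimension $\min\{d,jm\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a flat $V$ meet $P$, let $p$ be an extreme point of $V\cap P$, and let $F$ be the face of $P$ containing $p$ in its relative interior. The affine hull of $F$ meets $V$ only at $p$, since otherwise $p$ would be the midpoint of a segment in $V\cap F$. Hence $\dim F+\dim V\le d$, which gives (i).

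If $V$ misses $\interior P$, then $V$ lies in a supporting hyperplane of $P$. This hyperplane contains $p$, hence it contains $F$. So $\dim F+\dim V\le d-1$, which gives (ii).

For (iii), take an $m$-dimensional face $F$ containing $p$ and a hyperplane $H$ with $H\cap P=F$. Let $V$ be the flat through $p$ which is the orthogonal complement of $F$ within $H$. Then $\dim V=d-1-m=k$ and $V\cap P=\{p\}$.

We prove (iv) by induction, the case $j=0$ being trivial. Suppose that $jS$ contains a convex set $X$ of dimension $u=\min\{d,jm\}$. Choose a linear subspace $Z$ orthogonal to $X$ with $\dim Z=\min\{m,d-u\}$. The fibres of $\pr_Z$ have dimension at least $k+1$, so $\pr_ZS=\pr_ZP$ by (i). Hence some face $F\subseteq S$ has a projection with non-empty interior in $Z$. The convex set $X+F\subseteq(j+1)S$ then has dimension at least $u+\dim Z=\min\{d,(j+1)m\}$.
\end{proof}

A flat may cut off an arbitrarily small piece of $P$. The next lemma shows that this can happen only correspondingly close to $S$.

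\begin{lemma}\label{l:ball}
There is a constant $L=L(P)$ with the following property. If a $k$-flat $V$ meets $P$ but not $S$, then there are $p\in V$ and an integer $n\ge0$ such that
\[B(p,2^{-n})\subseteq P\quad\text{and}\quad\dist(p,S)\le L2^{-n}.\]
\end{lemma}

\begin{proof}
After a translation we may assume that $B(0,r)\subseteq P\subseteq B(0,R)$ with $0<r\le1$. Let $\lambda\ge0$ be the least number such that $V$ meets $\lambda\cdot P$. By Lemma \ref{l:skeleton}(ii), $V$ meets $\interior P$, so $\lambda<1$.

There is a point $p\in V\cap(\lambda\cdot S)$. Indeed, for $\lambda=0$ we can take $p=0$. For $\lambda>0$, minimality shows that $V$ misses the interior of $\lambda\cdot P$, and we apply Lemma \ref{l:skeleton}(ii) to this polytope. Now $\dist(p,S)\le(1-\lambda)R$, and by convexity
\[B(p,(1-\lambda)r)\subseteq\lambda\cdot P+(1-\lambda)\cdot P=P.\]
Choose $n\ge0$ with $2^{-n}\le(1-\lambda)r<2^{-n+1}$, and put $L=2R/r$.
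\end{proof}

\begin{theorem}\label{t:upper}
There is a compact set $K\subseteq P$ that meets every $k$-flat meeting $P$, such that for every $\ell\ge1$ with $\ell m+1<d$ we have $\dB\,\ell K\le\ell m+1$ and $\dT\ell K\le\ell m$.
\end{theorem}

\begin{proof}
Let $M=\max\{L+1,\diam P\}$, and define
\[K_n=P\cap E_n\cap S(M2^{-n}),\qquad K=S\cup\bigcup_{n\ge0}K_n.\]
The sets $K_n$ are compact and lie in shrinking neighbourhoods of $S$, so $K$ is compact.

Let $V$ be a $k$-flat that meets $P$. If $V$ meets $S$, then it meets $K$. Otherwise take $p$ and $n$ from Lemma \ref{l:ball}. Proposition \ref{p:hit} gives a point of $V\cap E_n\cap B(p,2^{-n})$, and this point lies in $K_n$.

\smallskip
\emph{Box dimension.} We show by induction on $\ell\ge0$ that for every $\varepsilon>0$,
\begin{equation}\label{e:induction}
\cN(\ell K,2^{-N})\le C\,2^{(\ell m+1+\varepsilon)N}\quad\text{for all }N\ge0.
\end{equation}
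Here and below, constants do not depend on $n$ or $N$. The case $\ell=0$ is trivial. Let $\ell\ge1$, and put
\[X_n=(\ell-1)K+S(M2^{-n}).\]
The set $S(M2^{-n})$ can be covered by $C2^{mn}$ balls of radius $2^{-n}$. So the induction hypothesis gives
\begin{equation}\label{e:Xn}
\cN(X_n,2^{-n})\le C\,2^{(\ell m+1+\varepsilon)n}.
\end{equation}

We claim that
\begin{equation}\label{e:decomposition}
\ell K\subseteq X_N\cup\bigcup_{n=0}^N(X_n\cap\ell E_n).
\end{equation}
Note first that if $n\ge1$ and $y\in K\setminus E_{n-1}$, then $y$ is in none of $K_0,\dots,K_{n-1}$, so $y\in S(M2^{-n})$. Now let $y=y_1+\dots+y_\ell$ with all $y_j\in K$. If some $y_j$ is not in $E_N$, then $y\in X_{N+1}\subseteq X_N$. Otherwise let $n\le N$ be the least index such that all the $y_j$ lie in $E_n$. Then $y\in\ell E_n$. If $n\ge1$, then some $y_j$ is not in $E_{n-1}$, so $y\in X_n$. If $n=0$, then $y\in X_0$ because $K\subseteq P\subseteq S(M)$. This proves \eqref{e:decomposition}.

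Cover $X_n$ by balls of radius $2^{-n}$ according to \eqref{e:Xn}, and apply Proposition \ref{p:cover} in each ball. Since $d-k=m+1\le\ell m+1$, we obtain
\[\cN(X_n\cap\ell E_n,2^{-N})\le C\,2^{(\ell m+1+\varepsilon)n}\,2^{\varepsilon N}\,2^{(m+1)(N-n)}\le C\,2^{(\ell m+1+2\varepsilon)N}.\]
The set $X_N$ obeys the same bound by \eqref{e:Xn}. There are $N+2$ sets on the right of \eqref{e:decomposition}, so \eqref{e:induction} follows with $3\varepsilon$ in place of $\varepsilon$. This completes the induction.

\smallskip
\emph{Topological dimension.} The inequality $\ell m+1<d$ is equivalent to $(\ell-1)m<k$. As $K\subseteq S\cup G$ and $G$ is a group,
\[\ell K\subseteq\ell S\cup\bigcup_{j=0}^{\ell-1}(jS+G).\]
Each $jS$ is covered by finitely many flats of dimension at most $jm$. Thus $\ell K$ is covered by finitely many flats of dimension at most $\ell m$, together with finitely many translates of sets $G+U$ with $\dim U\le(\ell-1)m<k$. All these sets are $\sigma$-compact, and by Lemma \ref{l:top} they have topological dimension at most $\ell m$. Hence $\dT\ell K\le\ell m$.
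\end{proof}

\section{A matching lower bound}\label{s:lower}

As in the proof of \cite[Theorem 8.1]{BEKNP}, we use $\ell-1$ summands to produce a flat piece, and the last summand for its projections.

\begin{theorem}\label{t:lower}
Suppose that a compact set $K\subseteq P$ meets every $k$-flat meeting $P$, and let $\ell\ge1$. If $\ell m+1<d$, then $\dH\ell K\ge\ell m+1$ and $\dT\ell K\ge\ell m$. Otherwise $\ell K$ has non-empty interior.
\end{theorem}

\begin{proof}
By Lemma \ref{l:skeleton}(iii) we have $S\subseteq K$. So Lemma \ref{l:skeleton}(iv) gives $\dT\ell K\ge\min\{d,\ell m\}$. It also shows that $(\ell-1)K$ contains a convex set $X$ of dimension $u=\min\{k,(\ell-1)m\}$.

Let $U$ be the $u$-dimensional linear subspace parallel to $X$. Countably many translates of $X$ cover $U$. Hence countably many translates of $\ell K\supseteq K+X$ cover $K+U$. By Lemma \ref{l:plusU},
\[\dH\ell K\ge d-k+u=\min\{d,\ell m+1\}.\]
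If $\ell m+1\ge d$, then $u=k$, and $K+U$ has non-empty interior. By the Baire category theorem, so does the compact set $\ell K$.
\end{proof}

Thus, for the set of Theorem \ref{t:upper}, the Hausdorff, packing and box dimensions of $\ell K$ all equal $\min\{d,\ell m+1\}$ for every $\ell$. In the case of hyperplanes we get the following.

\begin{corollary}\label{c:cantor}
For every $d\ge2$ there is a compact set $K\subseteq[0,1]^d$ that meets every hyperplane meeting $[0,1]^d$, such that for every $\ell\ge1$ the sumset $\ell K$ is a Cantor set of Hausdorff and box dimension $1$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:upper} to the cube with $k=d-1$, so that $m=0$. Let $K$ be the perfect kernel of the resulting set; it is obtained by removing countably many points. The projection of $K$ to a line is compact, and contains all but countably many points of the projection of the cube, which is a non-degenerate segment. So the two projections coincide. Each $\ell K$ is compact and zero-dimensional, has no isolated points, and satisfies $1\le\dH\ell K\le\dB\,\ell K\le1$.
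\end{proof}

\section{Self-similar constructions}\label{s:self}

We now use a fine grid approximation of our set as the pattern of an iterated function system. The iteration preserves the intersection property for the same reason as in the planar example of \cite[Section 10]{BEKNP}. Write $Q=[0,1]^d$.

\begin{proposition}\label{p:self}
Let $K\subseteq\R^d$ be a compact set that meets every $k$-flat meeting $Q$, and let $\ell\ge1$ and $\varepsilon>0$. Then there is a self-similar set $K'$ that meets every $k$-flat meeting $Q$ and satisfies
\[\dB\,\ell K'\le\dB\,\ell K+\varepsilon.\]
If $K\subseteq Q$, then we can also ensure that $K'\subseteq Q$ and that the open set condition holds.
\end{proposition}

\begin{proof}
For an integer $q\ge2$ and $t\in\Z^d$ let $\varphi_t(x)=(x+t)/q$. Let $T$ be the set of those $t$ for which $\varphi_t(Q)$ meets $K$. If $K\subseteq Q$, we keep only the vectors $t\in\{0,\dots,q-1\}^d$. In either case $K\subseteq\bigcup_{t\in T}\varphi_t(Q)$. The attractor of $\{\varphi_t:t\in T\}$ is
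\[K'=\Big\{\sum_{i\ge1}q^{-i}t_i:t_i\in T\Big\}.\]
If $K\subseteq Q$, then $K'\subseteq Q$, and $\interior Q$ witnesses the open set condition.

Let a $k$-flat $V$ meet $Q$. Then $V$ meets $K$, hence it meets $\varphi_{t_1}(Q)$ for some $t_1\in T$. So the $k$-flat $\varphi_{t_1}^{-1}(V)$ meets $Q$, and we can repeat the argument. We obtain $t_1,t_2,\ldots\in T$ such that $V$ meets $\varphi_{t_1}\circ\dots\circ\varphi_{t_j}(Q)$ for every $j$. These cubes converge to the point $\sum_iq^{-i}t_i\in K'$, which therefore lies in $V$.

The points of $\frac1q\cdot\ell T$ are $\frac1q$-separated and lie within distance $\ell\sqrt d/q$ of $\ell K$. Thus $|\ell T|\le C\cN(\ell K,1/q)$, where $C$ depends only on $\ell$ and $d$. For large $q$ this gives $|\ell T|\le q^s$ with $s=\dB\,\ell K+\varepsilon$. Finally, for every $j$,
\[\ell K'=\sum_{i=1}^jq^{-i}\cdot\ell T+q^{-j}\cdot\ell K'.\]
So $\ell K'$ is covered by at most $q^{sj}$ sets of diameter $q^{-j}\diam(\ell K')$, and $\dB\,\ell K'\le s$.
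\end{proof}

\begin{corollary}\label{c:classification}
For $\ell\ge2$ and $1\le k<d$ the following are equivalent:
\begin{enumerate}
\item $k>\frac{\ell-1}{\ell}(d-1)$,
\item there is an $(\ell,k,d)$-set,
\item there is a self-similar $(\ell,k,d)$-set satisfying the open set condition.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (i) is equivalent to $\ell m+1<d$. If it holds, apply Proposition \ref{p:self} with $\varepsilon=\frac12$ to the set given by Theorem \ref{t:upper} for $P=Q$. Then $\ell K'$ is a compact set of dimension less than $d$, so it is nowhere dense, and (iii) holds. Trivially (iii) implies (ii), and (ii) implies (i) by Theorem \ref{t:lower}.
\end{proof}

\section{Further remarks and open problems}\label{s:open}

\begin{remark}
In Proposition \ref{p:self} the set $K'$ must depend on $\ell$. Indeed, Feng and Wu \cite[Corollary 1.3]{FW} proved that if a self-similar set is not contained in a hyperplane, then one of its iterated sumsets has non-empty interior.
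\end{remark}

\begin{remark}
Consider the compact subsets of $[0,1]^d$ that meet every $k$-flat meeting the cube, with the Hausdorff metric. By \cite[Theorem 9.3]{BEKNP}, if one element of this space is an $(\ell,k,d)$-set, then so is the generic element. Hence the generic element is an $(\ell,k,d)$-set for all $\ell$ satisfying $k>\frac{\ell-1}{\ell}(d-1)$.
\end{remark}

\begin{remark}
The question in \cite{BJJ} arose from conditions that force an additive function to be continuous. The group $G$ is a dense proper $\Q$-linear subspace of $\R^d$, so some discontinuous additive function vanishes on it. Thus an additive function can vanish on a compact set all of whose projections to hyperplanes have non-empty interior, and still be discontinuous.
\end{remark}

The dimensions in our theorems are optimal, but we do not know the true size of the subpolynomial factor in \eqref{e:quant}.

\begin{question}
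Is there a compact set $K\subseteq\R^2$ whose projection to every line has non-empty interior, such that $\cN(K+K,\delta)\le\delta^{-1}(\log(1/\delta))^{C}$ for some $C$ and all small $\delta$?
\end{question}

Both Theorem \ref{t:upper} and Theorem \ref{t:lower} use that the skeleton of $P$ consists of finitely many flat pieces.

\begin{question}
For which convex bodies $P\subseteq\R^d$, and which $k$ and $\ell$, is there a compact set $K\subseteq P$ with the same $(d-k)$-dimensional projections as $P$ such that $\ell K$ is nowhere dense?
\end{question}

\end{document}
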